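# An exact law for the dissipation-enhanced collapse of a nonlocal fluid of light

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the hydrodynamic equations of a two-dimensional fluid of light with a repulsive nonlocal interaction and linear losses. We prove that every smooth, positive, localized collimated beam reaches an infinite density at a finite distance, whatever its power and shape. For a Gaussian beam and strong absorption, we determine how much the losses enhance the ring-shaped intensity peak. In a local medium the peak stays finite. It converges to an explicit algebraic profile, and its normalized height at wave breaking is asymptotic to $K(\mathcal T\ln\mathcal T^{-1})^{-1/2}$, where $\mathcal T$ is the transmission and $K\approx0.32$ is given in closed form. A nonlocal range much larger than $(\mathcal T\ln\mathcal T^{-1})^{3/4}$ beam waists turns this peak into a true annular collapse.

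## I. Introduction

In a defocusing medium, the bright core of a laser beam overtakes its tails and a shock forms. The shock survives a nonlocal response [2], and for speckled beams it can be accompanied by a collapse of the intensity on a ring [3].

Azam *et al.* [1] observed such a ring in a hot rubidium vapor and found that absorption makes it more pronounced. They explained this by a Riccati equation for the velocity gradient along the rays, in which the losses weaken the restoring force. Their argument is qualitative. It bounds that force by the maximal density, which itself diverges, and it gives neither a condition for collapse nor the size of the enhancement. It also suggests that losses can produce a collapse in a local medium.

Other studies of optical wave breaking leave absorption out of the analytical theory [4] or include it numerically [5]. The mathematical literature on pressureless flows with nonlocal forces gives thresholds on the initial data, mainly in one dimension or for radial Coulomb flows [6,7]. We know of no earlier proof of collapse for the model of Ref. [1], and of no formula for the enhancement. Here we provide both, and we find the nonlocal range that separates the two behaviors of the ring.

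The field obeys

$$i\partial_z\psi=-\frac\alpha2\nabla^2\psi-\frac{i\eta}2\psi+\gamma\,\psi\,U_\sigma*|\psi|^2,\qquad U_\sigma=\sigma^{-2}U(\cdot/\sigma),\quad\gamma>0. \tag{1}$$

We assume that $U\ge0$ is radial, nonincreasing, Lipschitz, in $W^{2,1}(\mathbb R^2)$, and of unit integral. The exponential and Gaussian responses of Ref. [1] both qualify. The case $\sigma=0$ is the local medium.

Let $I$ and $w$ be the input peak intensity and waist. We measure lengths in units of $w/2$ and set

$$\psi=\sqrt{I\rho}\,e^{-\eta z/2+i\varphi},\qquad \mathbf u=\frac{\eta}{\gamma I}\nabla\varphi,\qquad \mu=\frac{\eta^2w^2}{4\alpha\gamma I},\qquad t=\frac{\eta z}{\mu}.$$

Thus $\rho$ is the intensity with the overall attenuation divided out. Dropping the quantum pressure gives the hydrodynamic model of Ref. [1],

$$\partial_t\rho+\nabla\cdot(\rho\mathbf u)=0,\qquad \partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u+g(t)\nabla V=0,\qquad V=U_\sigma*\rho, \tag{2}$$

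with $g=\mu e^{-\mu t}$ and $\mathbf u(0)=0$. All our results concern Eq. (2).

We write $A=\sqrt\rho$ and assume that $A(0)$ is a positive Schwartz function. Standard energy estimates [8] give a unique smooth solution on a maximal interval $[0,t_*)$.

- For $\sigma>0$ they close in $(A,\mathbf u)\in H^{s-1}\times H^s$, and the solution continues while $A$ and $\nabla\mathbf u$ are bounded.
- For $\sigma=0$ the system is symmetric hyperbolic in $(2\sqrt g A,\mathbf u)$ [9], and the solution continues while the gradients of these fields are bounded.

## II. Main results

**Theorem 1.** *Let $\sigma>0$ and $g=g_0e^{-\mu t}$ with $g_0>0$. If $\mu>0$, or if $\mu=0$ and the beam is radial, then $t_*<\infty$. The velocity stays bounded, while*

$$\sup_{t<t_*}\|\rho\|_\infty=\infty,\qquad\int_0^{t_*}\|\nabla\mathbf u\|_\infty\,dt=\infty .$$

The double shock-collapse singularity therefore has no threshold.

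To quantify the role of the losses, we take $\rho_0=e^{-r^2/2}$ and let $\mu\to\infty$. Formally the medium becomes a thin lens: the ray starting at radius $a$ is straight, with velocity $-V_0'(a)$, where $V_0=U_\sigma*\rho_0$.

Fix $\sigma_0>0$ such that, for $\sigma\le\sigma_0$, the maximum of $V_0''$ is attained at a single $a>0$ and is nondegenerate. Any small $\sigma_0$ will do, and any $\sigma_0$ will do for a Gaussian response. The rays then focus first on a ring, at time $t_c$, with radius $r_c$ and radial velocity $u_c$. Taylor expansion there gives the usual cusp [10],

$$r-r_c-u_c(t-t_c)\simeq(t-t_c)(u-u_c)-k(u-u_c)^3,\qquad\rho\simeq\frac{m}{t_c-t+3k(u-u_c)^2}, \tag{3}$$

with $k,m>0$. For $\sigma=0$ the focusing ray is $a=\sqrt3$, and

$$t_c=\tfrac12e^{3/2},\qquad r_c=\tfrac32\sqrt3,\qquad k=\tfrac12t_c^3,\qquad m=\tfrac13. \tag{4}$$

The coupling that remains at the focus defines a time scale and a length scale,

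$$\delta=g(t_c),\qquad\theta=(km\delta)^{1/2},\qquad\ell=\theta^{3/2}k^{-1/2}. \tag{5}$$

We put $\tau=t_c-t$ and use the inner variables

$$T=\frac{t-t_c}\theta,\qquad\xi=\frac{r-r_c-u_c(t-t_c)}\ell,\qquad v=\frac\theta\ell(u-u_c),\qquad n=\frac\theta m\rho . \tag{6}$$

Finally, we define a profile $(n,v)(T,\xi)$, with $n>0$, by

$$T=3v^2+3n-\frac1n,\qquad\xi=vT-v^3-6nv . \tag{7}$$

It is smooth for $T<T_b=2\sqrt5/3$, and at $T_b$ it breaks on both flanks (Sec. III D).

**Theorem 2.** *Let $\rho_0=e^{-r^2/2}$, $\mu\to\infty$ and $\sigma=\sigma(\mu)\in[0,\sigma_0]$. There are a constant $L_0$ and numbers $t_c,r_c,u_c,k,m$, equal to their thin-lens values up to $o(1)$, with the following properties.*

*(a) For every $\sigma$, the solution is smooth while $\tau\ge L_0\theta$. In this range, as $\tau\to0$,*

$$\tau\max\rho=m+O\big((\theta/\tau)^{7/4}\big)+o(1). \tag{8}$$

*In particular, the peak always reaches a fixed multiple of $\delta^{-1/2}$.*

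*(b) If $\sigma/\ell\to\infty$, then $t_*=t_c+o(\theta)$ and the density collapses on a ring of radius $r_c+o(1)$. Along the collapsing ray, as $t\to t_*$,*

$$(t_*-t)\,\partial_ru\to-1,\qquad(t_*-t)\,\rho\to m+o(1).$$

*(c) If $\sigma/\ell\to0$, then $(n,v)$ converges to the profile (7), locally uniformly for $T\le-L_0$.*

*(d) If $\sigma=0$, this convergence holds for all $T<T_b$, and $t_*=t_c+(T_b+o(1))\theta$. The gradients blow up at $t_*$, but the density stays bounded. With $\mathcal T=e^{-\mu t_*}$ the transmission up to the breaking point,*

$$\boxed{\ \sup_{t<t_*}\|\rho\|_\infty=\frac{K+o(1)}{\sqrt{\mathcal T\ln(1/\mathcal T)}},\qquad K=\frac{4(\sqrt5+4\sqrt2)}{9\sqrt6}\,e^{-3/2}\approx0.32 .\ } \tag{9}$$

Equation (9) contains no material parameter. For $\sigma\to0$, Eqs. (4) and (5) give the crossover length

$$\ell\simeq54^{-1/4}\,[\mathcal T\ln(1/\mathcal T)]^{3/4},$$

with $\mathcal T$ evaluated at $t_c$. Losses thus act in two ways: they raise the normalized peak, and they reduce the nonlocal range needed for it to collapse.

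## III. Theory and discussions

### A. Every beam collapses

We prove Theorem 1. Let $\mathbf X(t,\mathbf a)$ be the rays and $M=\int\rho_0$. Both $V$ and $\nabla V$ are bounded by a constant times $M$. Hence $\mathbf u$ and $\mathbf X-\mathbf a$ are bounded on bounded time intervals.

The flow is irrotational, so $\mathbf u=\nabla\phi$ with

$$\phi(t,\mathbf x)=-\int_0^t\big(\tfrac12|\mathbf u|^2+gV\big)(t',\mathbf x)\,dt'\le0 .$$

Along a ray, $d\phi/dt=\frac12|\dot{\mathbf X}|^2-gV$. The sign of $\phi$ therefore gives

$$\frac12\int_0^t|\dot{\mathbf X}|^2dt'\le\int_0^tg\,V(t',\mathbf X)\,dt'. \tag{10}$$

On the other hand, let $W^2=\int\rho_0|\mathbf X|^2$. The virial identity reads

$$\tfrac12(W^2)''=\int\rho|\mathbf u|^2-\frac g2\iint(\mathbf x-\mathbf y)\cdot\nabla U_\sigma(\mathbf x-\mathbf y)\,\rho(\mathbf x)\rho(\mathbf y).$$

The last term, with its sign, is positive, and $W'^2\le\int\rho|\mathbf u|^2$ by the Cauchy–Schwarz inequality. Thus $W''>0$. Since $W'(0)=0$, a global solution would satisfy $W\ge c_1t$ for large $t$, with $c_1>0$.

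If $\mu>0$, the right-hand side of (10) is bounded uniformly in $t$ and $\mathbf a$. Then $|\mathbf X-\mathbf a|\le C\sqrt t$, which contradicts $W\ge c_1t$.

If $\mu=0$ and the beam is radial, (10) gives $|\mathbf X-\mathbf a|\le C_1t$. Choose $a_1$ such that $C_1^2\int_{|\mathbf a|>a_1}\rho_0\le c_1^2/4$. The ray radii $R(t,a)$ are ordered, so

$$W\le\sqrt M\,R(t,a_1)+W(0)+c_1t/2,$$

and $R(t,a_1)$ grows at least linearly. By radial symmetry, a disc of radius $h$ centered at distance $r>2h$ from the axis contains a mass at most $CMh/r$. Hence $V\to0$ as $r\to\infty$, uniformly in $t$. Equation (10) now gives $R(t,a_1)=o(t)$, again a contradiction. So $t_*<\infty$.

Suppose that $\rho$ stays bounded on $[0,t_*)$. Then $\nabla^2V$ is bounded, because $\nabla^2U\in L^1$. The matrix $\mathsf J=\nabla_{\mathbf a}\mathbf X$ solves $\ddot{\mathsf J}=-g\nabla^2V\,\mathsf J$, so $\mathsf J$ and $\dot{\mathsf J}$ are bounded.

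For bounded $\mathbf a$, the determinant $\det\mathsf J=\rho_0/\rho$ is bounded below. For large $\mathbf a$, split $\nabla^2U_\sigma$ into a bounded, compactly supported part and a part that is small in $L^1$. Since displacements are bounded, this shows that $\nabla^2V\to0$ at infinity uniformly in $t$, so $\mathsf J$ is close to the identity.

Thus $\nabla\mathbf u=\dot{\mathsf J}\mathsf J^{-1}$ is bounded and the solution continues, which is impossible. Finally, $d\ln\rho/dt=-\nabla\cdot\mathbf u$ along rays, so the integral of $\|\nabla\mathbf u\|_\infty$ diverges. ∎

### B. The approach to the focus

The difficulty in Theorem 2 is to control the interaction down to $\tau\sim\theta$, uniformly in $\sigma$. We work on complex tubes $|\operatorname{Im}\mathbf x|<b$, where convolution with $U_\sigma$ does not increase the sup norm. Bars denote a *free flow*, that is, a solution of (2) with $g=0$. The following lemma is proved in the Appendix.

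**Lemma.** *Let $(A_1,\mathbf u_1)$ be real radial data at time $t_1$, holomorphic and bounded on a tube. Assume that $\min u_1'=-1/\tau_1<0$ and $\tau_1u_1(a)/a\ge-1/2$. Put $t_c=t_1+\tau_1$ and $\tau=t_c-t$. There are constants $\kappa,L_1,C$ such that, on $|\operatorname{Im}\mathbf x|<\kappa\tau^{3/2}$, the free flow obeys*

$$|\bar A|\le C\tau^{-1/2},\qquad|\nabla\bar{\mathbf u}|\le C/\tau. \tag{11}$$

*If $g\le\beta^{7/4}\tau^{1/4}$ for $\tau_2\le\tau\le\tau_1$, where $\tau_2\ge L_1\beta$, then (2) has a solution on this interval, and on the same tube*

$$\tau^{1/2}|A-\bar A|+\tau^{-1/2}|\mathbf u-\bar{\mathbf u}|\le C(\beta/\tau)^{7/4}. \tag{12}$$

*The constants depend only on the initial tube, on the bound for the data, and on upper and lower bounds for $\tau_1$.*

These analytic solutions coincide with the solution of Sec. I. For $\sigma=0$ this follows from the finite propagation speed. For $\sigma>0$ it follows from Gronwall's inequality for the difference of two solutions in $L^\infty\times W^{1,\infty}$.

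We first cross the absorption layer. Set

$$f=\big(\mathbf u+(1-e^{-\mu t})\nabla V_0,\ \mu^{1/2}(A-A_0)\big).$$

Then $f(0)=0$ and $\partial_tf=F(t,f)$, where

$$F=\big(-\mathbf u\cdot\nabla\mathbf u-g\nabla U_\sigma*(A^2-A_0^2),\ -\mu^{1/2}(\mathbf u\cdot\nabla A+\tfrac12A\nabla\cdot\mathbf u)\big).$$

By Cauchy's estimates, $F$ maps the unit ball on the tube of width $b\le1$ into bounded functions on the tube of width $b'<b$. Its norm and its Lipschitz constant are at most $C\mu^{1/2}/(b-b')$. The abstract Cauchy–Kovalevskaya theorem [11] then gives a solution in the unit ball of a fixed smaller tube, for $t\le\mu^{-1/2}/C$. At $t_0=\mu^{-3/4}$ we therefore have, on a fixed tube,

$$(A,\mathbf u)=(A_0,-\nabla V_0)+O(\mu^{-1/4}).$$

Let $t_1$ be nine tenths of the thin-lens focusing time. We apply the Lemma on $[t_0,t_1]$, where $g\le\mu e^{-\mu^{1/4}}\to0$. Its sign condition holds because $V_0$ is radially nonincreasing. At $t_1$ the solution is thus $o(1)$-close to the thin-lens flow on a fixed tube.

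From now on, bars denote the free flow issued from the *exact* solution $(A_1,u_1)$ at $t_1$. This choice removes the error made in the absorption layer, which would be far larger than $\theta$. The function $u_1'$ has a single nondegenerate minimum, at some $a_*>0$, and

$$\bar R=a+(t-t_1)u_1(a),\qquad\bar u_r=\frac{u_1'}{\bar R_a},\qquad\bar\rho=\frac{A_1^2\,a}{\bar R\,\bar R_a}. \tag{13}$$

We define $t_c,r_c,u_c$ by the focus of this flow. Expansion at $a_*$ gives (3), with

$$k=\tau_1^4u_1'''(a_*)/6,\qquad m=\tau_1A_1^2(a_*)\,a_*/r_c .$$

All five numbers are within $o(1)$ of their thin-lens values.

We now check that $g=\delta e^{\mu\tau}\le e\,\delta^{7/8}\tau^{1/4}$ for $\sqrt\delta\le\tau\le\tau_1$ and large $\mu$. For $\tau\le1/\mu$ this follows from $g\le e\delta$. For $\tau\ge1/\mu$ it follows from $g\le g(t_1)=\delta^{9/10+o(1)}$. The Lemma therefore applies with $\beta=C\theta$:

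$$\tau^{1/2}|A-\bar A|+\tau^{-1/2}|\mathbf u-\bar{\mathbf u}|\le C(\theta/\tau)^{7/4}\qquad(\tau\ge L_0\theta,\ |\operatorname{Im}\mathbf x|<\kappa\tau^{3/2}). \tag{14}$$

On a slightly smaller tube, each derivative costs a factor $C\tau^{-3/2}$. Since $\tau\max\bar\rho\to m$ by (13), part (a) follows.

### C. Annular collapse for $\sigma\gg\ell$

This step makes the mechanism of Ref. [1] rigorous. Fix a large $L$, and put $\tau_2=L\theta$ and $\zeta=L^{-7/4}$. Label the rays by their radius $a$ at $t_2=t_c-\tau_2$. Use the time $s=(t-t_2)/\tau_2$, and set $N(s)=\tau_2\|\rho\|_\infty/m$ and $J=\partial_aR$.

Both $f=J$ and $f=R/a$ solve an equation $f''=hf$, with $h=-\tau_2^2gV_{rr}$ and $h=-\tau_2^2gV_r/r$ respectively. Since $\|\nabla^2V\|_\infty\le C\sigma^{-2}\|\rho\|_\infty$ and $\ell^2=m\delta\theta$,

$$|h|\le CL(\ell/\sigma)^2N\le\zeta N$$

for large $\mu$. By (13) and (14), at $s=0$ we have

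$$f=1,\qquad N=1+O(\zeta),\qquad(R/a)'=O(\zeta),\qquad|J'|\le C,\qquad\min_aJ'=-1+O(\zeta).$$

For $s'<\min(s_*,2)$, consider the continuous function

$$H(s')=\sup_{s<s'}(s'-s)N(s),\qquad H(0^+)=0 .$$

Suppose that $H(s')\le4$, so that $|h|\le4\zeta/(s'-s)$. Volterra iteration from $s=0$ gives, on $[0,s']$,

$$J=1+sJ'(0)+O(\zeta),\qquad R/a=1+O(\zeta). \tag{15}$$

Volterra iteration from $s'$ gives a second solution of the equation for $J$, namely $f_1=(1+O(\zeta))(s'-s)$ with $f_1'(s')=-1$. The Wronskian $J'f_1-Jf_1'$ equals $J(s')>0$, so $J/f_1$ increases. Hence

$$J\ge(1-O(\zeta))\,(s'-s)/s' .$$

Because $\rho=\rho(t_2,a)\,a/(RJ)$, this gives $H(s')\le(1+O(\zeta))s'<3$. By continuity, the assumption $H\le4$ always holds.

Positivity of $J$ in (15) now forces $s_*\le1+O(\zeta)$. The density is unbounded by Theorem 1, so (15) also forces $s_*\ge1-O(\zeta)$. Thus $t_*-t_c=O(L^{-3/4}\theta)$, with $L$ arbitrary.

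Let $s'\to s_*$. Then $J$ extends continuously to $s_*$, with $J'=O(1+|\ln(s_*-s)|)$. By (15), $J$ can be small only where $J'(0)=-1+O(\zeta)$. By (13) and (14), these rays lie in a bounded set and satisfy

$$a=r_c+o(1),\qquad\rho(t_2,a)=(1+O(\zeta))\,m/\tau_2 .$$

Since $\rho$ is unbounded, $J(s_*)=0$ on one of them. There the Wronskian vanishes, so $J=f_1/f_1(0)$. It follows that $(t_*-t)u_r\to-1$ and $(t_*-t)\rho\to(1+O(\zeta))m$. As $L$ is arbitrary, part (b) is proved.

### D. The profile for $\sigma\ll\ell$

In inner variables, Eq. (2) becomes

$$n_T+(nv)_\xi=-\theta nu/r,\qquad v_T+vv_\xi+e^{-\mu\theta T}(\theta V/m)_\xi=0 ,$$

and $\mu\theta\to0$. By (11) and (14), the fields $v$ and $\sqrt n$ are holomorphic in $\xi$ and locally bounded for $T\le-L_0$, uniformly in $\mu$. The equations give equicontinuity in $T$. Along a subsequence, the fields therefore converge locally uniformly with all their $\xi$ derivatives.

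Since $\sigma/\ell\to0$, the same bounds give $\theta V/m-n\to0$. The limit thus solves the shallow-water equations

$$D_\pm Q_\pm=0,\qquad Q_\pm=v\pm2c,\qquad D_\pm=\partial_T+(v\pm c)\partial_\xi,\qquad c=\sqrt n .$$

The free flow converges to the cusp $\xi=\bar vT-\bar v^3$, $\bar c=(3\bar v^2-T)^{-1/2}$, for which $\bar v_\xi<0$ and $|\bar v|\le|\xi/T|$. The limit therefore inherits the bounds

$$|v-\bar v|\le C|T|^{-5/4},\qquad|c-\bar c|\le C|T|^{-9/4},\qquad\partial_\xi Q_\pm\le C|T|^{-2}. \tag{16}$$

We show that these bounds determine it. Define the defects of (7),

$$E_1=T-3v^2-3n+1/n,\qquad E_2=\xi-vT+v^3+6nv,\qquad F_\pm=E_2\mp cE_1 .$$

These combinations are those of the generalized hodograph method [12]. Regarding $F_\pm$ as functions of $(T,\xi,Q_+,Q_-)$, direct differentiation gives $\partial F_\pm/\partial Q_\mp=-E_1/4$. Since $D_\pm Q_\mp=\pm2c\,\partial_\xi Q_\mp$,

$$D_\pm F_\pm=\tfrac14(\partial_\xi Q_\mp)(F_\pm-F_\mp). \tag{17}$$

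By (16), $|v|+c\le|\xi/T|+C|T|^{-1/2}$. Each region $|\xi|\le B|T|-2C|T|^{1/2}$ is therefore backward invariant for the characteristics and the rays. In such a region $c>0$ for very negative $T$, and hence for all $T\le-L_0$, by transport along the rays. Moreover, (16) gives there

$$E_1=O(|T|^{-3/4}),\qquad E_2=O(|T|^{-1/4})\qquad(T\to-\infty).$$

Let $\Phi(T)$ be the maximum of $|F_+|$ and $|F_-|$ over the section of this region at time $T$. At a point where $|F_\pm|=\Phi$, the difference $F_\pm-F_\mp$ has the sign of $F_\pm$ and size at most $2\Phi$. Equations (16) and (17) give $\Phi'\le C|T|^{-2}\Phi$. Since $\Phi\to0$ as $T\to-\infty$, we conclude that $\Phi\equiv0$. As $B$ is arbitrary, the limit satisfies (7).

At fixed $T$, the first equation in (7) determines $n(v)$, and differentiation of the second gives

$$\frac{\partial\xi}{\partial v}=-\frac{12n\,[h_0(n)-T]}{3n+1/n},\qquad h_0(n)=\frac{15n}4-\frac1{2n}+\frac1{12n^3}. \tag{18}$$

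Since $h_0'=(5n^2-1)(3n^2+1)/(4n^4)$, the minimum of $h_0$ is $h_0(5^{-1/2})=T_b$. The profile is thus unique and real analytic for $T<T_b$, which proves part (c). By analyticity, it solves the shallow-water equations for all $T<T_b$.

At $T_b$ the profile is still continuous, and its slope is infinite at the two points where $n=5^{-1/2}$. Its maximum is at $v=0$ and solves $3n-1/n=T_b$:

$$n_{\max}=\frac{\sqrt5+4\sqrt2}{9}. \tag{19}$$

### E. Wave breaking in the local medium

Let $\sigma=0$. We fix a large $L$, then $B\gg L^{3/2}$, and sort the rays by their position $\xi_0$ at $T=-L$. Up to that time $n\le C/L$, by (11) and (14).

*Outer rays, $|\xi_0|\ge B$.* Consider the disc of radius $b=\frac12\kappa(L\theta)^{3/2}$ around such a ray at $T=-L$. Pass to the frame moving with the ray, and rescale lengths by $b$ and time by $L\theta$.

On this disc $\bar R_a\ge B^{2/3}\theta/C$. By (13) and (14), the rescaled velocity gradient is $O(LB^{-2/3}+L^{-7/4})$ and the rescaled sound speed is $O(1/L)$. All higher derivatives are bounded by Cauchy's estimates, so by interpolation the data are small in $H^3$.

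Cut the data off and apply local existence and finite propagation speed for symmetric hyperbolic systems [8]. This shows that, near the ray, the rescaled gradients stay small for $T\le L$ as long as $t<t_*$. In particular $n\le C/L<n_{\max}$ on the outer rays.

*Inner rays, $|\xi_0|\le B$.* With $c=(e^{-\mu\theta T}n)^{1/2}$, the exact equations are

$$D_\pm Q_\pm=\mp S,\qquad S=\theta c\,(\mu+u/r). \tag{20}$$

As a function of $(T,\xi,Q_+,Q_-)$, the source $S$ tends to zero in $C^2$ on compact sets. The speeds of the profile grow only like $|\xi|^{1/3}$, so the inner rays lie in a compact domain of determinacy. On it the profile has $c>0$.

On such a domain, classical solutions of a strictly hyperbolic system depend continuously in $C^1$ on the data and the sources [13]. The solution therefore converges to (7) in $C^1$ up to $T'=T_b-\epsilon$, for any $\epsilon>0$. Together with the outer estimate and the continuation criterion, this gives $t_*>t_c+T'\theta$ for large $\mu$.

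*The last layer.* Let $T'\le T\le T'+\sqrt\epsilon$ and $t<t_*$. By (20), the values of $Q_\pm$ in the compact domain are within $o(1)$ of values taken at time $T'$ at a distance $O(\sqrt\epsilon)$. The profile is continuous up to $T_b$. Hence $(n,v)$ stays within $\omega(\epsilon)+o(1)$ of the profile at $T_b$, where $\omega(\epsilon)\to0$ as $\epsilon\to0$.

By (18), there is a point at time $T'$ where $v_\xi\le-1/(C\epsilon)$. One of $p_\pm=\partial_\xi Q_\pm$ is then equally negative. We treat $p_+$, the other case being identical, and follow Lax [14]. Equation (20) gives

$$D_+p_+=-\tfrac34p_+^2-\tfrac14p_+p_--S_\xi-S_{Q_+}p_+-S_{Q_-}p_-,\qquad p_-=-\frac{2D_+c+S}{c}.$$

Let $G=o(1)$ be a primitive in $c$ of $2c^{-3/2}S_{Q_-}$, at fixed $(T,\xi,Q_+)$. Then $y=p_+/\sqrt c-G$ satisfies

$$D_+y=-\tfrac34\sqrt c\,y^2+o(1)(1+|y|).$$

Since $c$ is bounded below and $y(T')\le-1/(C\epsilon)$, the solution breaks down before $T'+C\epsilon$.

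Letting $\epsilon\to0$, we obtain

$$t_*=t_c+(T_b+o(1))\theta,\qquad\sup_{t<t_*}\|\rho\|_\infty=(n_{\max}+o(1))\sqrt{\frac m{k\delta}} .$$

Finally, $\delta=(1+o(1))\,\mathcal T\ln(1/\mathcal T)/t_c$, because $\mu\theta\to0$. Inserting (4) and (19) gives (9) and completes the proof of Theorem 2. ∎

## IV. Conclusion

In the hydrodynamic model of Ref. [1], a lossy nonlocal fluid of light always collapses. For a strongly absorbed Gaussian beam, the enhancement by losses has the exponent $-1/2$ in the transmission, and the crossover in the nonlocal range has the exponent $3/4$, both up to the logarithm in (9). In this regime losses alone do not produce a collapse. A local medium breaks at the finite density (9), which diverges only as $\mathcal T\to0$.

These results have the following limits.

- Diffraction, which ultimately caps the peak, is not included.
- Theorem 2 is asymptotic, and the transmissions of 20–40% used in Ref. [1] are too large for a quantitative comparison.
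- For $0<\sigma\lesssim\ell$, Theorem 1 guarantees a collapse and Theorem 2(a) bounds the peak from below, but we do not follow the flow beyond $T=-L_0$.

## Appendix: Proof of the Lemma

*The free flow.* For real $a$, the Jacobian $J=\bar R_a$ satisfies $\tau/\tau_1\le J\le C$. It is nonnegative with a bounded second derivative, so $|J_a|\le C\sqrt J$.

On the complex disc $|a-a_0|<\sqrt{J(a_0)}/C$, with $C$ large, we thus have $|J-J(a_0)|\le J(a_0)/2$. The map $\bar R$ is univalent there, and its image contains a disc of radius $\tau^{3/2}/C$ around $\bar R(a_0)$. The local inverses agree on the real axis, so they define a holomorphic inverse on a strip.

Since $\bar R/a\ge1/2$ on the real axis, the formulas (13) give (11) on a strip $|\operatorname{Im}r|<\kappa_0\tau^{3/2}$. The functions $\bar A$ and $\bar u/r$ are even in $r$, and $|\operatorname{Im}\sqrt{\mathbf x\cdot\mathbf x}|\le|\operatorname{Im}\mathbf x|$. The bounds therefore transfer to the tube. Near the axis $J$ is bounded below, so no singularity arises there.

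For real $\mathbf x$, the eigenvalues $\bar u_r$ and $\bar u/r$ of $\nabla\bar{\mathbf u}$ are at least $-1/\tau$. By Cauchy's estimates, we can fix $\kappa\le\kappa_0/2$ so that $\nabla\bar{\mathbf u}$ differs from its value at $\operatorname{Re}\mathbf x$ by at most $1/(8\tau)$ on the tube of width $b=\kappa\tau^{3/2}$. On that tube, the Hermitian parts of $\nabla\bar{\mathbf u}$ and of $\frac12\nabla\cdot\bar{\mathbf u}$ are at least $-9/(8\tau)$.

*A transport estimate.* We use a Nagumo-type norm [15]. Put

$$d=1-\frac{|\operatorname{Im}\mathbf x|}{b},\qquad[f]_p=\sup\tau^p\big(|f|+d^{1/2}b\,|\nabla f|\big),$$

the supremum being taken over the tubes for $\tau_2\le\tau\le\tau_1$.

Follow a complex trajectory of $\bar{\mathbf u}$ backward from $\tau$ to $\lambda\tau$, with $\lambda\ge1$. Then $|\operatorname{Im}\mathbf x|$ grows by at most $\lambda^{9/8}$, while $b$ grows by $\lambda^{3/2}$. The trajectory stays in the tubes, and at its endpoint

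$$d_\lambda\ge\max(d,\,1-\lambda^{-3/8}).$$

Let $\bar D=\partial_t+\bar{\mathbf u}\cdot\nabla$, and let $\mathsf M$ be $\nabla\bar{\mathbf u}$ or $\frac12\nabla\cdot\bar{\mathbf u}$. We claim that, for holomorphic $F$ and $p\ge5/4$,

$$\bar Df+\mathsf Mf=F,\quad f(t_1)=0,\quad|F|\le\tau^{-p-1}d^{-1/2}\quad\Longrightarrow\quad[f]_p\le C. \tag{A1}$$

Indeed, integration along trajectories gives

$$\tau^p|f|\le\int_1^\infty\lambda^{1/8-p}\,d_\lambda^{-1/2}\,d\lambda\le C .$$

The gradient $\nabla f$ solves a transport equation whose propagator grows by at most $\lambda^{9/4}$. Its source is $\nabla F-(\nabla\mathsf M)f$, which Cauchy's estimates bound by $C\tau^{-p-1}b^{-1}d^{-3/2}$. Hence

$$\tau^pb\,|\nabla f|\le C\int_1^\infty\lambda^{-p-1/4}\,d_\lambda^{-3/2}\,d\lambda\le Cd^{-1/2},$$

which proves (A1).

*The fixed point.* The differences $\tilde{\mathbf u}=\mathbf u-\bar{\mathbf u}$ and $\tilde A=A-\bar A$ must solve

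$$\bar D\tilde{\mathbf u}+(\nabla\bar{\mathbf u})\tilde{\mathbf u}=-\tilde{\mathbf u}\cdot\nabla\tilde{\mathbf u}-g\,U_\sigma*\nabla(A^2),$$

$$\bar D\tilde A+\tfrac12(\nabla\cdot\bar{\mathbf u})\tilde A=-\tilde{\mathbf u}\cdot\nabla A-\tfrac12A\,\nabla\cdot\tilde{\mathbf u}.$$

Set $X=\beta^{-7/4}[\tilde{\mathbf u}]_{5/4}$, $Y=\beta^{-7/4}[\tilde A]_{9/4}$ and $\chi=L_1^{-7/4}$. Then $[A]_{1/2}\le C(1+\chi Y)$.

Convolution with $U_\sigma$ preserves any bound that depends only on $\operatorname{Im}\mathbf x$. Using $g\le\beta^{7/4}\tau^{1/4}$, the two right-hand sides are bounded respectively by

$$C\beta^{7/4}\tau^{-9/4}d^{-1/2}\big[\chi X^2+(1+\chi Y)^2\big],\qquad C\beta^{7/4}\tau^{-13/4}d^{-1/2}X(1+\chi Y).$$

Insert given functions on the right and solve the linear equations. By (A1), the resulting map satisfies

$$X'\le C\chi X^2+C(1+\chi Y)^2,\qquad Y'\le CX(1+\chi Y).$$

For small $\chi$ it preserves the set $X\le5C$, $Y\le10C^2$. On this set, the same estimates for differences give

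$$\Delta X'\le C'\chi(\Delta X+\Delta Y),\qquad\Delta Y'\le C'(\Delta X+\chi\Delta Y).$$

For $L_1$ large, the map is therefore a contraction in the norm $\Delta X+\sqrt\chi\,\Delta Y$. Its fixed point solves (2) and satisfies (12). No constant depends on $U$ or $\sigma$. ∎
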